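\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\m{{\mathfrak m}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\git{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\title{Degenerations of the Fibres of Symplectic Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
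\maketitle

\begin{abstract}
Let $f:X\ra Y$ be a birational projective contraction of a complex symplectic
manifold and let $E$ be an irreducible component of $\Sing(Y)$, of codimension
$2k$. We show that the fibres over $E$ do not degenerate as long as their
dimension remains $k$: at all such points $E$ is smooth and $f$ is locally a
product. The same holds over the closure of any symplectic leaf whose fibre is
a Lagrangian flag variety. This extends Wierzba's theorem on $1$-dimensional
fibres to every $k$, with no exceptional type. We then show that each component
of the locus of fibres of dimension $\ge 2$ has codimension exactly twice the
dimension of its general fibre. Examples show that this fails when $2$ is
replaced by any larger number.
\end{abstract}

\tableofcontents

\section{Introduction}

All varieties are complex. Throughout, $(X,\sigma)$ is a quasi-projective
symplectic manifold of dimension $2n$, with $\sigma$ closed, and $f:X\ra Y$ is
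a birational projective morphism onto a normal variety. We write $F_y$ for the
reduced fibre over $y\in Y$.

The variety $Y$ is a finite union of symplectic leaves, and $f$ is locally a
product along each of them (see Section \ref{sec-prelim}). So fibres can only
degenerate when one passes from a leaf to its boundary. Wierzba
[W, Thm.~1.4] studied this when $E=\Sing(Y)$ is irreducible of codimension $2$.
The general fibre is then an A-D-E configuration of $\P^1$'s. He deletes the
points with $\dim F_y\ge 2$ and, for contractions of type $(A_{2l},S_2)$, a
further closed subset of codimension $\ge 2$ in $E$. He proves that the rest
of $E$ is smooth and carries a flat family with constant fibres. We prove this
for fibres of any dimension.

\begin{defn}
A leaf $L\subset Y$ of codimension $2k>0$ is {\em standard} if $k=1$, or if the
fibres over $L$ are flag varieties (rational homogeneous projective manifolds)
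of dimension $k$.
\end{defn}

\begin{thm}\label{main-thm}
Let $L$ be a standard leaf of codimension $2k$. Let $E$ be the closure of $L$
and $D$ the closure of $f^{-1}(L)$. Then
$$E_0:=\{y\in E \mid \dim (D\cap F_y)=k\}$$
is equal to $L$. In particular $E_0$ is smooth and symplectic, and near each
of its points $f$ is analytically the product of a fixed contraction and the
identity of a polydisc.
\end{thm}

No assumption is made on the other singularities of $Y$, or on the part of
$F_y$ outside $D$.

\begin{cor}\label{main-cor}
Let $E$ be any irreducible component of $\Sing(Y)$ and let $2k$ be its
codimension. Then $\dim F_y\ge k$ for all $y\in E$. If $\dim F_y=k$, then $E$
is smooth at $y$, no other component of $\Sing(Y)$ contains $y$, and near $F_y$
the morphism $f$ is analytically the product of the identity of a polydisc
with\\
(i) the minimal resolution of a Du Val singularity, if $k=1$;\\
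(ii) the contraction of the zero section of $T^*\P^k$, if $k\ge 2$.
\end{cor}

The next result concerns the locus that Wierzba deletes. Put
$$Y_{\ge j}=\{y\in Y\mid \dim F_y\ge j\}.$$
If $T\subset Y$ is irreducible and its general fibre has dimension $d$, then
$\codim T\ge 2d$, because $f$ is semismall. Equality is known for the
components of $Y_{\ge 1}$ [W, Thm.~1.3(i)].

\begin{thm}\label{jump-thm}
Let $T$ be an irreducible component of $Y_{\ge 2}$ and let $d$ be the dimension
of the general fibre over $T$. Then $\codim T=2d$. In particular, the locus of
$2$-dimensional fibres is empty or of pure codimension $4$.
\end{thm}

\begin{prop}\label{ex-prop}
For every $j\ge 3$ there is a contraction for which $Y_{\ge j}$ is irreducible,
has $j$-dimensional general fibre and has codimension greater than $2j$. For
odd $j$ the codimension can be $3j-1$.
\end{prop}

\begin{rem}
References to [W] follow the arXiv version. The case $k=1$ is also studied in
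the journal version and in [SW] and [AW], where the family of exceptional
curves is given a symplectic form. For $k\ge 2$, the {\em general} fibre over a
component of $\Sing(Y)$ is the subject of [W], [Nam], [CMSB] and [WW], and its
determination for all $k$ was completed by D.~Li and Y.~Li [LL]. We use [WW]
and [LL] only to deduce Corollary \ref{main-cor}(ii) from Theorem
\ref{main-thm}. H\"oring and Novelli [HN] control equidimensional degenerations
of $\P^k$ when the fibres contain no rational curves of lower degree than a
line. No such condition is available here, and we use invariant theory instead.
\end{rem}

\begin{rem}
We expect Theorem \ref{main-thm} to hold for every leaf, with $k$ replaced by
the dimension of its fibre, but we have not proved this. It remains open for
non-standard leaves of codimension $4$. Our argument needs the components of
the fibre to have reductive automorphism groups, and it needs control of the
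way they meet.
\end{rem}

\section{Leaves and Rational Curves}\label{sec-prelim}

We use the following known facts. A curve is {\em contracted} if it lies in a
fibre of $f$. Deformations of contracted curves are contracted.

\begin{itemize}
\item[(A)] [Kal, Thm.~2.3, Lemma 2.11]. The Poisson variety $Y$ has finitely
many symplectic leaves. They are smooth, locally closed and even-dimensional,
and the closure of a leaf is a union of leaves. The dimension of the leaf
through $y$ is the rank of the form $\{\,,\}(y)$ on $\m_y/\m_y^2$. If this leaf
has codimension $2c$, then $\dim F_y\le c$.
\item[(B)] [W, Cor.~1.2]. If $u:\P^1\ra X$ is non-constant and contracted, then
$\dim_{[u]}\Mor(\P^1,X)\ge 2n+1$.
\item[(C)] [W, Thm.~1.3(i)]. If an irreducible component of the exceptional
set has image of dimension $e$, then its fibres over this image have dimension
at least $n-e/2$.
\item[(D)] We have $R^if_*\cO_X=0$ for $i>0$ by Grauert--Riemenschneider
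vanishing, and the fibres of $f$ are rationally chain connected [HM].
\end{itemize}

The next lemma is Weinstein's splitting argument [Wei]. Its formal version is
part of [Kal, Thm.~2.3].

\begin{lem}\label{split-lem}
Let $y$ lie on the leaf $L$. Over an analytic neighbourhood of $y$ the morphism
$f$ is symplectically isomorphic to
$f'\times\id:X'\times\Delta\ra Y'\times\Delta$, where $\Delta$ is a polydisc
in $L$.
\end{lem}

\begin{proof}
If $\dim L>0$, there are holomorphic functions $g,h$ near $y$ with
$\{g,h\}=1$. Their Hamiltonian vector fields commute and lift to $X$. Since $f$
is proper, the two flows exist for a short time near $F_y$. They split off a
$2$-dimensional polydisc from both $X$ and $Y$. Now repeat.
\end{proof}

So the fibres over a leaf are all isomorphic. If the leaf has codimension $2$,
then $f'$ is the minimal resolution of a Du Val singularity, and we speak of
{\em Du Val fibres}.

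Let $M$ be a flag variety of dimension $k\ge 1$. It is simply connected, any
two of its points lie on a rational curve, and $\Aut(M)$ is reductive. It has
no non-zero $2$-forms and $H^i(M,\cO_M)=0$ for $i>0$. The bundle $T_M$ is
globally generated, and $H^1(M,\Sym^jT_M)=0$ for all $j$ by
Grauert--Riemenschneider vanishing on $T^*M$.

For any morphism $\nu:M\ra X$ we have $\nu^*\sigma=0$. If $\nu$ is an
immersion, then $\sigma$ identifies its conormal bundle $N_\nu^\vee$ with
$T_M^\perp\subset\nu^*T_X$, and
$$\cN_\nu:=T_M^\perp/T_M$$
is a symplectic bundle of rank $2n-2k$.

\begin{defn}
A morphism $\nu:M\ra X$ is {\em regular} if it is an immersion and $\cN_\nu$ is
trivial.
\end{defn}

Since $H^1(M,T_M)=0$, a regular morphism has
\begin{equation}\label{conormal}
N_\nu^\vee\cong T_M\oplus\cO_M^{\,2n-2k}.
\end{equation}
By Lemma \ref{split-lem}, the inclusion of an irreducible component of a fibre
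over a standard leaf is regular.

\begin{lem}\label{rank-lem}
Let $\nu:M\ra F_y$ be regular. If the map $\m_y\ra H^0(M,\cN_\nu)$ induced by
$g\mapsto d(f^*g)$ is surjective, then the leaf through $y$ has dimension at
least $2n-2k$.
\end{lem}

\begin{proof}
For $g,h\in\m_y$, the number $\{g,h\}(y)$ is the symplectic pairing of the
images of $g$ and $h$ in any fibre of $\cN_\nu$. Apply (A).
\end{proof}

\section{Families of Flag Varieties}

\subsection{Extension over the Boundary}

Let $L,E,D,k$ be as in Theorem \ref{main-thm}. The components of the fibres
over $L$ are copies of one flag variety $M$, with $M=\P^1$ if $k=1$.

\begin{prop}\label{ext-prop}
Let $y\in E_0$. After replacing $Y$ by an affine neighbourhood of $y$, there
are a normal scheme $S$ of finite type and pure dimension, and morphisms
$p:S\ra E$ and $\nu:M\times S\ra D$, with the following properties.\\
(i) $\nu$ is surjective, and each $\nu_s:M\ra D$ is finite with image in
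$F_{p(s)}$.\\
(ii) $\codim_S p^{-1}(Z)\ge\codim_E Z$ for every closed $Z\subset E$.\\
(iii) If $p(s)\in L$, then $\nu_s$ is an isomorphism onto an irreducible
component of $F_{p(s)}$.
\end{prop}

\begin{proof}
Let $A$ be $f$-very ample. Since $\dim(D\cap F_y)=k$, after shrinking $Y$ we
find sections $a_0,\dots,a_k$ of $A$ with no common zero on $D$. They define a
finite morphism
$$\rho:D\lra\P^k\times E.$$

The components of the fibres over $L$ are parametrized by a finite \'etale
cover of $L$. We construct $S$ for one connected component $L'$ of this cover,
and take the disjoint union at the end. Let $\cM\subset X\times L'$ be the
universal component. The polarized varieties $(\cM_l,A)$ are all isomorphic to
one pair $(M,B)$. The group $G$ of automorphisms of $M$ together with a lift
to $B$ is reductive. Let $P\ra L'$ be the principal $G$-bundle of isomorphisms
$(M,B)\ra(\cM_l,A)$.

Let $R\subset H^0(M,B)^{k+1}$ be the set of tuples with no common zero. Its
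complement is the resultant hypersurface, so $R$ is affine. A point of $R$
defines a finite morphism $M\ra\P^k$, hence has finite stabilizer in $G$.
Therefore all $G$-orbits in $R$ are closed, and they are the fibres of
$R\ra R\git G$.

Pulling back $a_0,\dots,a_k$ gives an equivariant morphism $P\ra R$, and hence
a morphism $L'\ra R\git G$. Let $E'$ be the normalization of $E$ in $L'$. By
(A), $E'\setminus L'$ has codimension at least $2$ in $E'$. Since $R\git G$ is
affine, the morphism extends to
$$E'\lra R\git G.$$

The morphism $P\ra R\times E'$ is quasi-finite. Let $S$ be the normalization
of $R\times E'$ in $P$. It contains $P$ as a dense open subset and is finite
over $R\times_{R\git G}E'$. So $\dim S=\dim E+\dim G$, and the fibres of the
induced morphism $p:S\ra E$ have dimension at most $\dim G$. This gives (ii).

The morphisms $S\ra R$ and $p$ define a morphism $M\times S\ra\P^k\times E$.
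On $M\times P$ it factors through $\rho$ by construction. Since $\rho$ is
finite and $M\times S$ is normal, it factors everywhere. This defines $\nu$.
Each $\nu_s$ is finite and satisfies $\nu_s^*A\cong B$. If $s$ lies over
$l\in L'$, then $\nu_s(M)\subset\cM_l$ because $\cM$ is closed. Comparing
degrees shows that $\nu_s:M\ra\cM_l$ is birational, hence an isomorphism. This
gives (iii).

The image of $M\times S$ in $R\times E'\times D$ is closed and $G$-invariant.
So its image in $(R\git G)\times E'\times D$ is closed. This image lies over
the graph of $E'\ra R\git G$, and $E'\ra E$ is finite. Hence $\nu(M\times S)$
is closed in $D$. The union of these sets over all $L'$ contains $f^{-1}(L)$,
so it equals $D$. This gives (i).
\end{proof}

\subsection{Regularity in the Limit}

The next proof adapts the classical fact that the jumping lines of a
generically trivial bundle form a divisor.

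\begin{prop}\label{reg-prop}
Let $S$ be a reduced scheme of finite type and pure dimension, and let
$\nu:M\times S\ra X$ be a family of finite morphisms. If $\nu_s$ is regular for
all $s$ outside a closed subset of codimension $\ge 2$, then it is regular for
all $s$.
\end{prop}

\begin{proof}
Since $\nu_s^*\sigma=0$, the differential along $M$ and its transpose form a
complex of vector bundles
$$K=[\,T_M\lra\nu^*T_X\lra\Omega_M\,]$$
on $M\times S$, in degrees $-1,0,1$. If $\nu_s$ is an immersion, then $K_s$ is
quasi-isomorphic to $\cN_{\nu_s}$.

Fix $s\in S$. Let $\lambda:\P^1\ra M$ be a non-constant morphism whose image is
not contained in the ramification locus of $\nu_s$. Let $Q$ be the derived
direct image on $S$ of $\lambda^*K\otimes\cO_{\P^1}(-1)$. It is a perfect
complex, and it is acyclic at the points $s'$ where $\nu_{s'}$ is regular.

By the choice of $\lambda$, the sheaf $\cH^{-1}(\lambda^*K_s)$ is zero and
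$\cH^1(\lambda^*K_s)$ is torsion. So the derived fibre of $Q$ at $s$ has
cohomology only in degrees $0$ and $1$. Near $s$ we can therefore represent $Q$
by a map between two free modules. This map is invertible outside codimension
$2$. So it is given by a square matrix whose determinant vanishes nowhere.
Hence
$$R\Gamma(\P^1,\lambda^*K_s(-1))=0.$$
A complex on $\P^1$ is the sum of its shifted cohomology sheaves, so each of
these sheaves is a trivial vector bundle. In particular
$\cH^1(\lambda^*K_s)=0$, which means that $\nu_s$ is an immersion along
$\lambda$.

Every point of $M$ is joined to a general point by a rational curve. So every
$\nu_s$ is an immersion. The argument now applies to all $\lambda$, and shows
that $\cN_{\nu_s}$ is trivial on every rational curve. A section of
$\cN_{\nu_s}$ with a zero therefore vanishes identically. On the other hand
$h^0(\cN_{\nu_s})\ge 2n-2k$ by semicontinuity. So $\cN_{\nu_s}$ is trivial.
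\end{proof}

If $\nu:M\ra X$ is an immersion and $x\in M$, the {\em branch of $\nu$ at $x$}
is the image of the analytic germ $(M,x)$.

\begin{lem}\label{neg-lem}
Let $\nu:M\ra X$ be regular. Let $g:\Sigma\ra X$ be a morphism from a smooth
projective surface, and let $B\subset\Sigma$ be a smooth connected curve with
$B^2>0$. Suppose that $g|_B=\nu\circ q$ for some $q:B\ra M$. Then for every
$b\in B$, $g$ maps the germ $(\Sigma,b)$ into the branch of $\nu$ at $q(b)$.
\end{lem}

\begin{proof}
The ideals of these branches pull back to an analytic ideal sheaf
$\cJ\subset\cI_B$ along $B$. If $\cJ\ne 0$, let $j\ge 1$ be its order of
vanishing along $B$. Then the induced map
$$q^*N_\nu^\vee\lra\cI_B^j/\cI_B^{j+1}=\cO_B(-jB)$$
is non-zero. This is impossible: the source is globally generated by
(\ref{conormal}), and the target has negative degree.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}

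The set $E_0$ is open in $E$ and contains $L$. Suppose that $E_0\ne L$. Let
$y$ be a general point of a component of $E\setminus L$ that meets $E_0$. After
shrinking $Y$ we may assume that $E=E_0$, that $E\setminus L$ is a single leaf,
and that Proposition \ref{ext-prop} applies. Let $2j\ge 2$ be the codimension
of $E\setminus L$ in $E$. By (A),
\begin{equation}\label{fibre-bound}
\dim F_y\le k+j.
\end{equation}
By Propositions \ref{ext-prop} and \ref{reg-prop}, every $\nu_s$ is regular.
We shall get a contradiction by verifying the hypothesis of Lemma
\ref{rank-lem} at $y$.

\subsection{The Special Fibre}

\begin{prop}\label{fibre-prop}
(i) $F_y\subset D$.\\
(ii) If the fibres over $L$ are irreducible, then $\nu_s:M\ra F_y$ is an
isomorphism for $s\in p^{-1}(y)$.
\end{prop}

\begin{proof}
We prove (i) first and then (ii), by the same argument. In each case we assume
the statement false and define a non-empty proper closed subset
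$\Theta\subset F_y$.

For (i), put $\Theta=D\cap F_y$.

For (ii), we know from (i) that $F_y$ is the union of the images of finitely
many regular maps $\nu_{s_1},\dots,\nu_{s_r}$. We may assume that the images
are distinct. Let $\tilde F\ra F_y$ be the resulting unramified morphism from
a disjoint union of $r$ copies of $M$. Let
$\Xi\subset\tilde F\times_X\tilde F$ be the complement of the diagonal. It is
closed. Let $\Theta\subset F_y$ be its image, that is, the set of points with
at least two preimages.

A $k$-dimensional component of $\Xi$ would be finite and unramified over $M$
under both projections, hence isomorphic to $M$. As the $r$ images are
distinct, it would be the graph of an automorphism of $M$ without fixed points.
The holomorphic Lefschetz formula excludes this. So $\Theta$ is nowhere dense
in $F_y$. If $\Theta$ is empty, then (ii) holds, since $F_y$ is connected. So
we assume $\Theta\ne\emptyset$.

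\smallskip\noindent{\em Step 1: choice of a curve.}
By (D) there is a rational curve in $F_y$ that meets $\Theta$ and is not
contained in it. Choose one of minimal degree with respect to an $f$-ample
bundle. Parametrize it birationally by $u:\P^1\ra F_y$, with
$$u(0)\in\Theta,\qquad z:=u(\infty)\notin\Theta.$$
There is a pair $(x,s)$ with $\nu_s(x)=u(0)$ such that the germ of $u$ at $0$
does not lie in the branch of $\nu_s$ at $x$. In case (i) any preimage of
$u(0)$ will do. In case (ii) the germ cannot lie in two branches, because the
curve would then lie in $\Theta$; here we take $s$ among the $s_i$.

Put
$$\cZ=\{(u',x',s')\in\Mor(\P^1,X)\times M\times S \mid u'(0)=\nu_{s'}(x')\}.$$
For $(u',x',s')$ near $(u,x,s)$, the germ of $u'$ at $0$ still does not lie in
the branch of $\nu_{s'}$ at $x'$, since containment is a closed condition. Such
nearby points have two further properties.

(a) $p(s')\notin L$. In case (i) this holds because $u'(\infty)\notin D$, while
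$f^{-1}(L)\subset D$. In case (ii) it holds because, over $L$, the map
$\nu_{s'}$ is an isomorphism onto the whole fibre.

(b) If $s'=s$, then $u'(0)\in\Theta$. This is clear in case (i). In case (ii)
the curve $u'$ lies in $F_y$, so its germ at $0$ lies in a second branch.

\smallskip\noindent{\em Step 2: the curve moves through $z$.}
All dimensions in this step are taken at $(u,x,s)$. By (B) and the smoothness
of $X$,
$$\dim\cZ\ge(2n+1)+k+\dim S-2n.$$
By (a) and Proposition \ref{ext-prop}(ii), $\cZ$ maps locally into a subset of
$S$ of codimension at least $2j$. So its fibre over $s$ has dimension at least
$k+1+2j$. Evaluation at $\infty$ maps this fibre to $F_y$. By
(\ref{fibre-bound}), the set
$$\{(u',x')\mid u'(0)=\nu_s(x'),\ u'(\infty)=z\}$$
has dimension at least $1+j\ge 2$. The curve $u$ meets $\Theta$ in finitely
many points. So by (b), reparametrizations of $u$ account for only one
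dimension. We can therefore choose an irreducible curve in this set, passing
through $(u,x)$, along which the image of $u'$ moves.

\smallskip\noindent{\em Step 3: the contradiction.}
Every limit cycle of this one-parameter family is connected, contains $z$ and
meets $\Theta$. So it has a rational component that meets $\Theta$ and is not
contained in it. By minimality of the degree, the cycle is irreducible and
reduced.

After normalizing, the completed family is thus a $\P^1$-bundle $\Sigma$ over a
smooth projective curve [Kol, II.2.8], with a generically finite morphism
$g:\Sigma\ra F_y$. The points $0$ and $\infty$ give sections $B_0$ and
$B_\infty$, with $g(B_0)\subset\Theta$ and $g(B_\infty)=\{z\}$. These sections
are disjoint, and $B_\infty$ is contracted. Hence $B_0^2=-B_\infty^2>0$. The
coordinate $x'$ gives a morphism $q:B_0\ra M$ with $g|_{B_0}=\nu_s\circ q$. By
Lemma \ref{neg-lem}, the germ of $u$ at $0$ lies in the branch of $\nu_s$ at
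$x$. This contradicts Step 1.
\end{proof}

\subsection{The Case of a Flag Variety}

Suppose that the fibres over $L$ are isomorphic to $M$. By Proposition
\ref{fibre-prop}, $F_y$ is a regularly embedded copy of $M$. Let $\cI$ be its
ideal sheaf. By (\ref{conormal}),
$$H^1(F_y,\cI^i/\cI^{i+1})=H^1(M,\Sym^i(T_M\oplus\cO_M^{\,2n-2k}))=0
\qquad\text{for all } i.$$
The theorem on formal functions shows that $\m_y\ra H^0(F_y,\cI/\cI^2)$ is
surjective. So Lemma \ref{rank-lem} applies, and the leaf through $y$ has
dimension at least $\dim L$. This contradicts $y\in E\setminus L$.

\subsection{The Divisorial Case}

Let $k=1$. By Proposition \ref{fibre-prop}(i), $F_y$ is a curve, and we may
assume that all fibres have dimension at most $1$. Then (D) gives
$H^1(F_y,\cO_{F_y})=0$. So the components $C_1,\dots,C_r$ of $F_y$ are smooth
rational curves, and they form no cycles. Each $C_i$ is the image of a regular
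map, so
$$N_{C_i/X}\cong\cO(-2)\oplus\cO^{\,2n-2}.$$
By (B), the germ $H_i$ of the Hilbert scheme at $[C_i]$ is smooth of dimension
$2n-2$. It is finite over the germ $(Y,y)$. Its universal family maps to $X$ by
an immersion that is injective on $C_i$. So over a small analytic neighbourhood
of $y$ we obtain smooth closed divisors $D_i$ and $\P^1$-bundles $D_i\ra H_i$,
with
$$D_i\cap F_y=C_i,\qquad D_i\cdot C_i=-2.$$
By (A), outside a subset of codimension $\ge 2$ of $H_i$ the curves lie in
Du Val fibres.

\begin{lem}
The matrix $(-D_i\cdot C_l)$ is a Cartan matrix of type $A$, $D$ or $E$.
\end{lem}

\begin{proof}
If $C_i\cap C_l=\emptyset$, then $D_i\cap D_l=\emptyset$ near $F_y$. Suppose
that $C_i$ and $C_l$ are distinct and meet. Then $D_i\cap D_l\ra H_l$ is finite
and flat of degree $D_i\cdot C_l$. By Lemma \ref{split-lem} it is \'etale at
the Du Val fibres. Its discriminant has no zeros in codimension $1$, so it is
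\'etale everywhere. Its fibre over $[C_l]$ is one point. Hence
$D_i\cdot C_l=1$, and $D_i\cap D_l$ is a section over both $H_i$ and $H_l$.

Suppose that three components $C_h,C_i,C_l$ pass through one point. Then the
sections $D_h\cap D_l$ and $D_i\cap D_l$ meet, so they meet over a subset of
codimension at most $1$ in $H_l$. This gives a triple point in a Du Val fibre,
which is impossible.

The dual graph of $F_y$ is therefore a tree. Start from a general point of
$H_1$ and follow the isomorphisms $H_i\cong D_i\cap D_l\cong H_l$ along the
edges. This produces $r$ distinct curves in one Du Val fibre with the same dual
graph. So the graph is a connected subdiagram of a Dynkin diagram.
\end{proof}

We finish with the vanishing argument of [W, \S 6], using Laufer's algorithm
[Lau] in place of a case by case analysis. Put $Z_1=D_1$. If $Z_t\cdot C_i>0$
for some $i$, put $Z_{t+1}=Z_t+D_i$. Each $Z_t$ is a positive root of a simply
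laced root system. So $Z_t\cdot C_i=1$ at every step, and the process ends with
a divisor $Z$ such that $-Z\cdot C_i\ge 0$ for all $i$.

By (D) and [Lip, Thm.~12.1], the bundle $\cO(-Z)$ is generated by its sections
near $F_y$. As the fibres are curves, $R^1f_*\cO(-Z)_y=0$. In the sequence
$$0\lra\cO(-Z_{t+1})\lra\cO(-Z_t)\lra\cO_{D_i}(-Z_t)\lra 0$$
the last term has degree $-1$ on the fibres of $D_i\ra H_i$, so all its direct
images vanish. Hence $R^1f_*\cO(-D_1)_y=0$, and
$$\cO_{Y,y}^{\rm an}\lra(f_*\cO_{D_1})_y=\cO_{H_1,[C_1]}$$
is surjective. The cotangent space of $H_1$ at $[C_1]$ is the space of sections
of the trivial quotient $\cN$ of $N^\vee_{C_1/X}$. So Lemma \ref{rank-lem}
applies, and again contradicts $y\in E\setminus L$. This proves Theorem
\ref{main-thm}.\qed

\subsection{Proof of Corollary \ref{main-cor}}

Let $L$ be the dense leaf of $E$. The transversal singularity $Y'$ of Lemma
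\ref{split-lem} is isolated. If $k=1$, then $L$ is standard by definition.

For $k\ge 2$ we use [LL, Thm.~1.1], which for $k=2$ is [WW, Thm.~1.1]. It says
that a projective symplectic resolution of an isolated algebraic symplectic
singularity of dimension $2k\ge 4$ is, near the exceptional fibre, analytically
isomorphic to the contraction of the zero section of $T^*\P^k$.

This applies to $f'$. The isolated singularity $Y'$ is algebraic
[Art, Thm.~3.8]. The resolution is the blow-up of a rank one module that is
locally free outside the singular point, so it is algebraic over an \'etale
neighbourhood [Elk]. The form $\sigma$ is exact near the fibre
[Kal, Cor.~2.8], and an algebraic approximation of a primitive gives an
algebraic symplectic form there.

Hence $L$ is standard, with fibre $\P^k$. In both cases $\dim F_y\ge k$ on $E$
by semicontinuity. If equality holds, then $y\in L$ by Theorem \ref{main-thm},
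and the assertions follow from Lemma \ref{split-lem}.\qed

\section{The Locus of Large Fibres}

In this section we prove Theorem \ref{jump-thm}. The closed set $Y_{\ge 2}$ is
a union of leaves. After shrinking $Y$ we may assume that $Y_{\ge 2}=T$ is a
single leaf. Let $2c$ be its codimension. By (A) we have $2\le d\le c$. Suppose
that
$$d\le c-1.$$

Let $y\notin T$ be a singular point. Then $F_y$ is a curve. By (C), $y$ lies on
a component of $\Sing(Y)$ of codimension $2$. By Theorem \ref{main-thm}, $F_y$
is a Du Val fibre.

Let $D_1,\dots,D_r$ now denote the exceptional prime divisors of $f$. None of
them lies over $T$. The components of Du Val fibres contained in $D_i$ form an
irreducible family of dimension $2n-2$. Let $\beta_i$ be their numerical class.

On a surface transversal to a leaf of codimension $2$, each $D_i$ over that
leaf cuts out a reduced sum of exceptional curves of class $\beta_i$. So, after
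its columns are multiplied by positive integers, the matrix
$(D_i\cdot\beta_l)$ is symmetric and negative definite, with non-negative
entries off the diagonal (compare [W, \S 4]). It follows that the $\beta_i$ are
linearly independent, and that there is an effective divisor
$\Lambda=\sum m_iD_i$ with $\Lambda\cdot\beta_l<0$ for all $l$.

We use the normalized spaces of rational curves of [Kol, II.2]. By (B), every
component that parametrizes contracted curves has dimension at least $2n-2$.
By bend and break, a proper family of rational curves in a $d$-dimensional
projective variety has dimension at most $2d-2$ [Kol, IV.2].

\begin{lem}\label{class-lem}
The class of every contracted rational curve is a non-negative integral
combination of $\beta_1,\dots,\beta_r$.
\end{lem}

\begin{proof}
We use induction on the degree. Take a component of the space of rational
curves that contains the given curve. If it does not map into $T$, then its
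general member lies in a Du Val fibre and has class $\beta_i$ for some $i$.
Otherwise its fibres over $T$ have dimension at least
$$(2n-2)-(2n-2c)=2c-2>2d-2.$$
So the curve deforms to a reducible or non-reduced rational cycle, whose
components have smaller degree.
\end{proof}

\begin{prop}\label{div-prop}
The fibres of $D_i\ra Y$ have dimension at most $1$.
\end{prop}

\begin{proof}
Let $H$ be the component of the space of rational curves that contains the
components of Du Val fibres in $D_i$. Let $\pi:U\ra H$ be its universal
$\P^1$-bundle and $\phi:U\ra X$ the evaluation map. By Lemma \ref{class-lem}
and linear independence, $\beta_i$ is not a sum of two or more classes of
contracted rational curves. So $H$ is projective over $Y$, and $\phi(U)=D_i$.

The fibres of $H$ over $T$ have dimension at most $2d-2\le 2c-4$. So the
preimage of $T$ in $H$ has dimension at most $2n-4$, that is, codimension at
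least $2$. The other members of $H$ lie in Du Val fibres and are regular. Apply
Proposition \ref{reg-prop} to the $PGL_2$-bundle of parametrizations over $H$.
It shows that all members of $H$ are regular.

As in the last section, $H$ is then smooth and $\phi$ is an immersion. The
closed form $\phi^*\sigma$ has rank $2n-2$ everywhere. Since $\pi$ is a
$\P^1$-bundle, this form descends to $H$. So $H$ is a quasi-projective
symplectic manifold of dimension $2n-2$.

The morphism $H\ra Y$ is finite outside $T$. Suppose that it is not finite.
Then its Stein factorization is a birational contraction of $H$ whose
exceptional set has image of dimension at most $2n-2c$. By (C) it has a fibre
of dimension at least
$$(n-1)-(n-c)=c-1.$$
The preimage of this fibre in $U$ has dimension at least $c$, and the immersion
$\phi$ maps it into a fibre of $f$ over $T$. This contradicts $d\le c-1$. So
$H\ra Y$ is finite, and the proposition follows.
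\end{proof}

\begin{proof}[Proof of Theorem \ref{jump-thm}]
By Lemma \ref{class-lem}, every contracted rational curve has negative
intersection with $\Lambda$. So it lies in $D_1\cup\dots\cup D_r$. By (D), such
curves cover the fibres over $T$. Proposition \ref{div-prop} now gives
$d\le 1$, a contradiction. Hence $d=c$.

If $\dim F_y=2$, then every component of $Y_{\ge 2}$ through $y$ has $d=2$, so
it has codimension $4$. The locus of $2$-dimensional fibres is open in
$Y_{\ge 2}$, which gives the last assertion.
\end{proof}

\section{Examples}

The first two examples prove Proposition \ref{ex-prop}. The fibres in Example
\ref{ex-grass} are Spaltenstein varieties. For their general theory see [BM];
here we compute what we need directly.

\begin{ex}\label{ex-grass}
Let $V$ be a symplectic vector space of dimension $2m\ge 6$. Let $X$ be the
cotangent bundle of the Grassmannian of isotropic $2$-planes $\Pi\subset V$, so
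that $\dim X=8m-10$. Identifying $\mathfrak{sp}(V)$ with $\Sym^2V$, we have
$$X=\{(\Pi,q)\mid q\in\Pi\cdot\Pi^\perp\subset\Sym^2V\}.$$
The moment map $\mu(\Pi,q)=q$ is projective and generically finite. Let
$f:X\ra Y$ be its Stein factorization.

Regard $q\ne 0$ as a quadric on $V^*$. If $(\Pi,q)\in X$, this quadric contains
the annihilator of $\Pi$, which has codimension $2$. So $q$ has rank at most
$4$, and there are three cases.
\begin{itemize}
\item If $q$ has rank $3$ or $4$, then the linear subspaces of codimension $2$
in the quadric form a $1$-dimensional family. So $\dim\mu^{-1}(q)\le 1$.
\item If $q=vw$ has rank $2$, then $\Pi$ contains $v$ or $w$, and is orthogonal
to both. So $\dim\mu^{-1}(q)\le 2m-4$.
\item If $q=v^2$, then the only condition is $v\in\Pi$. So
$\mu^{-1}(q)=\P(v^\perp/v)\cong\P^{2m-3}$.
\end{itemize}
Put $j=2m-3$. Then $Y_{\ge j}$ maps bijectively onto the cone
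$\{v^2\mid v\in V\}$, which has dimension $2m$. So $Y_{\ge j}$ is irreducible,
its general fibre is $\P^j$, and its codimension is
$$6m-10=3j-1>2j.$$
\end{ex}

\begin{ex}
Take $m=3$ in Example \ref{ex-grass} and delete the fibre over $q=0$. All
remaining fibres have dimension at most $3$, with equality on an irreducible
set of codimension $8$. For $j>3$, take the product with the contraction of the
zero section of $T^*\P^{j-3}$. In the product, $Y_{\ge j}$ is irreducible, has
$j$-dimensional fibres, and has codimension $8+2(j-3)=2j+2$.
\end{ex}

\begin{ex}
Theorem \ref{main-thm} says that the fibres of $D\ra E$ over the boundary of a
standard leaf have dimension at least $k+1$. This cannot be improved. Contract
the zero sections of both factors of $T^*\P^k\times T^*\P^1$. The leaf with
fibre $\P^k$ that comes from the first factor has a boundary point with fibre
$\P^k\times\P^1$.
\end{ex}

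\end{document}
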